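\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calK}{\mathcal K}
\newcommand{\bI}{\mathbf I}
\newcommand{\by}{\mathbf y}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\BMO}{\operatorname{BMO}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Zygmund dilations: weights, paraproducts and commutators]
{Zygmund dilations: multilinear weights, paraproducts and commutator estimates}
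\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove a $T1$ theorem, with paraproducts, for $n$-linear singular integrals adapted to the Zygmund dilations of $\R^3$. It yields genuinely multilinear estimates with Zygmund weights, in a range that is sharp for each rate of kernel decay. Iterated commutators obey the same estimates, and also two-weight estimates of Bloom type. All of this comes from one inequality, which bounds the operator by the product of $A_\infty$ majorants of its arguments. We also show that $T1$ conditions of the usual bi-parameter kind give no bound on the operator norm in this setting.
\end{abstract}

\maketitle

\section{Introduction}

The Zygmund dilations $(x_1,x_2,x_3)\mapsto(sx_1,tx_2,stx_3)$ scale three coordinates by two parameters. They are the basic example of the entangled dilations of Nagel--Wainger \cite{NW}, and the associated convolution operators were studied in \cite{RS,FP,HLLT}. A kernel compatible with them is a tri-parameter kernel with extra decay away from the surface $|x_3|=|x_1x_2|$. One hopes to turn this decay into estimates that involve only the \emph{Zygmund rectangles} $R=R^1\times R^2\times R^3$, $|R^3|=|R^1||R^2|$. Thus, with suprema over such $R$, the natural weights and commutator symbols are given by
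\[
[w]_{A_{p,Z}}:=\sup_R\ave{w}_R\ave{w^{1-p'}}_R^{p-1},\qquad
\|b\|_{\bmo_Z(\nu)}:=\sup_R\frac{\ave{|b-\ave b_R|}_R}{\ave\nu_R},
\]
where $\ave\cdot_R$ is the average over $R$. We write $\bmo_Z=\bmo_Z(1)$ and $A_{\infty,Z}=\bigcup_pA_{p,Z}$.

Hyt\"onen--Li--Martikainen--Vuorinen \cite{HLMV} built a dyadic multiresolution for paraproduct free operators of this type. They proved $A_{p,Z}$ estimates when the extra decay has order $\theta=1$, and showed that these can fail for $\theta<1$. Airta--Li--Martikainen \cite{ALM} then showed, again for paraproduct free $T$, that $[b,T]$ is bounded on unweighted $L^p$ for $b\in\bmo_Z$ and every $\theta>0$. The converse for non-degenerate kernels is due to Li--Martikainen \cite{LM}. Our first result allows paraproducts and two weights. Put $T^0_b=T$ and $T^m_b=[b,T^{m-1}_b]$. For multilinear $T$ the commutator is taken in the first argument.

\begin{thm}\label{thm:bloom}
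Let $T$ be a linear CZZ operator with decay $\theta\in(0,1]$, as in Definition \ref{defn:czz}. Let $1<p<\infty$, $m\ge1$ and $\mu^{1/\theta},\lambda^{1/\theta}\in A_{p,Z}$. Then
\[
\|T^m_b\|_{L^p(\mu)\to L^p(\lambda)}\lesssim\|b\|_{\bmo_Z(\nu)}^m,\qquad\nu=(\mu/\lambda)^{1/(mp)}.
\]
\end{thm}

Theorem 1.1 of \cite{ALM} is the case where $m=1$, $\mu=\lambda=1$ and $T$ is paraproduct free. Two-weight estimates of this form go back to Bloom \cite{Bl}; see \cite{HPW} for the bi-parameter case.

In place of the paraproduct free assumption, Definition \ref{defn:czz} has Carleson conditions of $T1$ type. The obstacle to such a theorem has been the partial paraproducts; see \cite{ALM} and the recent paper of Foster--Li--Martikainen \cite{FLM}, which proves a full $T1$ theorem for bi-parameter flag operators. In the Zygmund setting we find three kinds of partial paraproducts, one for each coordinate direction. Conditions copied from the bi-parameter theory of $\R\times\R^2$ see only one of them, and Proposition \ref{prop:naive} shows that they are not enough. We prove only that our conditions are sufficient. A characterization of boundedness remains open.

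We turn to the multilinear theory. Unweighted estimates for bilinear paraproduct free operators were proved in \cite[Theorem 1.2]{ALM}. Estimates under a joint Zygmund condition on the weights were left open there, and their absence is also what limits the bilinear compactness theorem of \cite{Cao}. The one-parameter and product versions are in \cite{LOPTT} and \cite{LMV}.

We use the Zygmund version of the weight classes of \cite{LMO}. Let $1<p_1,\dots,p_n\le\infty$, $1/p=\sum_{j=1}^n1/p_j>0$ and $1/p_0=1-1/p$, where $p_0$ may be negative. Let $r_0,\dots,r_n\in[1,\infty)$ satisfy $1/\delta_j:=1/r_j-1/p_j>0$ for all $j=0,\dots,n$. Given positive functions $w_1,\dots,w_n$, put $w=w_1\cdots w_n$ and $w_0=1/w$. We write $\vec w\in A_{\vec p,\vec r,Z}$ if
\[
\sup_R\prod_{j=0}^n\ave{w_j^{-\delta_j}}_R^{1/\delta_j}<\infty,
\]
with the supremum over Zygmund rectangles. When all $r_j=1$, this is the joint condition $\sup_R\ave{w^p}_R^{1/p}\prod_{j=1}^n\ave{w_j^{-p_j'}}_R^{1/p_j'}<\infty$, denoted by $A_{\vec p,Z}$.

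\begin{thm}\label{thm:weights}
Let $T$ be an $n$-linear CZZ operator with decay $\theta\in(0,n]$, let $b\in\bmo_Z$ and $m\ge0$. The estimate
\begin{equation}\label{eq:main}
\|T^m_b(f_1,\dots,f_n)w\|_{L^p}\lesssim\|b\|_{\bmo_Z}^m\prod_{j=1}^n\|f_jw_j\|_{L^{p_j}}
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item $\vec w\in A_{\vec p,\vec r,Z}$ and $\sum_{j=0}^n1/r_j\le1+\theta$. For $\theta=n$ this covers all of $A_{\vec p,Z}$.
\item $\vec w$ satisfies the joint $A_{\vec p}$ condition on all rectangles. This covers the unweighted case.
\end{enumerate}
If $\sum_{j=0}^n1/r_j>1+\theta$, then \eqref{eq:main} fails with $m=0$ for some $\vec w\in A_{\vec p,\vec r,Z}$ and some paraproduct free $T$ with decay $\theta$.
\end{thm}

The quasi-Banach range is included, and any positive H\"older exponent of the kernel suffices. Already for $n=1$ the theorem replaces the dichotomy between $\theta=1$ and $\theta<1$ by a sharp scale of weight classes. Both theorems come from the following inequality and its commutator version.

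\begin{thm}\label{thm:majorant}
Let $T$ be an $n$-linear CZZ operator with decay $\theta$. Let $r_j\in[1,\infty)$, $\sum_{j=0}^n1/r_j\le1+\theta$ and $\tau_j^{r_j}\in A_{\infty,Z}$. If $|f_j|\le\tau_j$ for $j=1,\dots,n$, then
\[
\int|T(f_1,\dots,f_n)|\tau_0\lesssim\int\tau_0\tau_1\cdots\tau_n.
\]
The same holds for every $\theta$ if the $\tau_j$ satisfy the $A_\infty$ condition on all rectangles.
\end{thm}

This plays the role of sparse domination, which is known to fail in product spaces \cite{BCOR}. We sort the rectangles by the size of the majorants and run an exceptional set argument, of the kind used in \cite{CF,MPTT}, in each class. Only unweighted square function estimates are needed. The majorants are produced by the iteration of Rubio de Francia \cite{RdF}. Our multiresolution is a variant of that of \cite{HLMV,ALM}, based on Figiel's telescoping \cite{Fi} in one fixed grid. Its new feature is that paraproducts are subtracted at a scale that completes a Zygmund rectangle.

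Section \ref{sec:mra} contains the preliminaries and the multiresolution. The operators are defined in Section \ref{sec:sio}, and their coefficients are estimated in Section \ref{sec:coef}. Section \ref{sec:struct} reduces them to model forms, which are bounded in Section \ref{sec:bound}. Section \ref{sec:comm} treats commutators and weighted norms. The counterexamples are in Appendix \ref{app}.

\section{Multilinear Zygmund multiresolution analysis}\label{sec:mra}

\subsection{Dyadic intervals and square functions}
We call $i\in\{1,2,3\}$ a \emph{direction} and $j\in\{0,\dots,n\}$ a \emph{slot}. Rectangles are written $I=I^1\times I^2\times I^3=I^1\times I^{2,3}$, and $CI$ is the concentric dilate. The maximal operators in direction $i$, over Zygmund rectangles and over all rectangles are $M^i$, $M_Z$ and $M_S$. Let $\calD_s$ be the standard dyadic intervals of length $2^s$, and let $I^{(r)}$ be the $r$th ancestor of $I$. For $x\in I\in\calD_s$ put
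\[
E_sf(x)=\ave f_I,\qquad\nabla_sf(x)=\ave f_{I+2^s}-\ave f_I.
\]
Both are dominated by the maximal function.

\begin{lem}\label{lem:LP}
For $1<u<\infty$ we have $\|(\sum_s|\nabla_sf|^2)^{1/2}\|_{L^u}\lesssim\|f\|_{L^u}$. The same holds for the double sum of $|\nabla^i_s\nabla^{i'}_tf|^2$ in two different directions $i,i'$.
\end{lem}
\begin{proof}
With $\Delta_s=E_{s-1}-E_s$ we have $\nabla_sf=\sum_{l\ge1}\nabla_s\Delta_{s+l}f$. The map $f\mapsto(\nabla_s\Delta_{s+l}f)_s$ is bounded $L^u\to L^u(\ell^2)$ uniformly in $l$, by the Fefferman--Stein and dyadic Littlewood--Paley inequalities. For $u=2$ its norm is $O(2^{-l/2})$, since $\nabla_s\Delta_{s+l}f$ vanishes outside the last subinterval of length $2^s$ in each interval of $\calD_{s+l-1}$. Interpolate and sum over $l$. The estimate extends to $\ell^2$-valued $f$, which gives the second claim.
\end{proof}

The \emph{Carleson norm} of a sequence $(\beta_R)$, indexed by dyadic rectangles of $\R^2$ or $\R^3$, is
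\[
\|\beta\|_{\mathcal C}:=\sup_{0<|\Omega|<\infty}\Big(\frac1{|\Omega|}\sum_{R\subset\Omega}|\beta_R|^2|R|\Big)^{1/2}.
\]
We need the following form of the duality of Chang--Fefferman \cite{CF}.

\begin{lem}\label{lem:dual}
If $H_R\subset R$ and $|H_R|\ge|R|/2$, then
\[
\sum_R|R||\beta_R\gamma_R|\lesssim\|\beta\|_{\mathcal C}\int\Big(\sum_R|\gamma_R|^21_{H_R}\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
We may assume that the sum is finite. Let $g$ be the integrand and $\Omega_l=\{g>2^l\}$. Each $R$ with $\gamma_R\ne0$ lies in some $\calF_l=\{R\colon|R\cap\Omega_l|>|R|/4\ge|R\cap\Omega_{l+1}|\}$. The union $\tilde\Omega_l$ of $\calF_l$ has measure $\lesssim|\Omega_l|$ by the strong maximal theorem. Hence $\sum_{\calF_l}|R||\gamma_R|^2\le4\int_{\tilde\Omega_l\setminus\Omega_{l+1}}g^2\lesssim4^l|\Omega_l|$. Apply Cauchy--Schwarz in each $\calF_l$ and sum over $l$.
\end{proof}

\subsection{Zygmund weights}
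We quote two results.
\begin{itemize}
\item[(W1)] If $1<q<\infty$ and $v\in A_{q,Z}$, then $M_Z$ is bounded on $L^q(v)$, with a bound depending only on $q$ and $[v]_{A_{q,Z}}$ \cite{Fe,FP}.
\item[(W2)] If $\sigma\in A_{\infty,Z}$ and $1<q\le\infty$, then the operator $M_Z^\sigma g=\sup_R1_R\ave{|g|\sigma}_R/\ave\sigma_R$ is bounded on $L^q(\sigma)$. By \cite{Pe}, this follows from (W1) for any basis of open sets.
\end{itemize}
Both are also true for the basis of all rectangles.

Note that $v\in A_{\infty,Z}$ means $\sup_R\ave v_R\ave{v^{-\eps}}_R^{1/\eps}<\infty$ for some $\eps>0$. By H\"older's inequality, this class is closed under weighted geometric means. Cutting the sides of a Zygmund rectangle $R$ into $2$, $2$ and $4$ equal parts, and iterating, gives a dyadic system $\calD(R)$ of Zygmund rectangles. So the usual proofs of the John--Nirenberg and reverse H\"older inequalities apply. In particular, $v\in A_{\infty,Z}$ implies $v^{1+\eps}\in A_{\infty,Z}$, with $\eps$ and the constants depending only on those of $v$.

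Let $\calB$ be the family of rectangles $Q$ for which $|Q^1||Q^2|/|Q^3|$ is an integer. Each of them is a stack of Zygmund rectangles in direction $1$. The following lemma is in the spirit of the sub-Zygmund maximal estimate of \cite{HLMV}.

\begin{lem}\label{lem:stack}
Let $v\in A_{\infty,Z}$ and $Q\in\calB$.
\begin{enumerate}
\item $v(\{M_{\calB}1_H\ge1/2\})\lesssim v(H)$ for all sets $H$.
\item For each $\eps>0$, we have $v\sim_\eps\ave v_Q$ on $Q$ outside a set of measure $\eps|Q|$.
\item $\ave{|b-\ave b_Q|}_Q\le3\|b\|_{\bmo_Z(v)}\ave v_Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v\in A_{q,Z}$. Shrinking $R$ to a point in Zygmund rectangles $J\times R$ shows that $v(\cdot,z)\in A_q(\R)$ uniformly for a.e.\ $z\in\R^2$. Since $M_{\calB}\le M^1M_Z$, the operator $M_{\calB}$ is bounded on $L^q(v)$. This gives (1) and the $A_q$ condition on $\calB$. Then (2) is Chebyshev's inequality for $v$ and $v^{1-q'}$.

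For (3), normalize $b$, let $Q=J\times R$ and $b_J(z)=\ave{b(\cdot,z)}_J$. The same limit gives $\int_J|b(\cdot,z)-b_J(z)|\le2\int_Jv(\cdot,z)$ for a.e.\ $z$. Moreover, $b_J-\ave b_Q$ is the mean of the functions $b_I-\ave b_{I\times R}$ over the Zygmund rectangles $I\times R$ of the stack. Thus $|J|\int_R|b_J-\ave b_Q|\le v(Q)$.
\end{proof}

\begin{lem}\label{lem:RdF}
The following hold, with constants independent of the non-zero functions $f$ and $F$.
\begin{enumerate}
\item Let $1\le r<p\le\infty$, $1/\delta=1/r-1/p$ and $w^{-\delta},(w/\mu)^{-\delta}\in A_{\infty,Z}$. If $fw\in L^p$, there is $\tau\ge|f|$ with $\|\tau w\|_{L^p}\lesssim\|fw\|_{L^p}$ and $\tau^r,(\mu\tau)^r\in A_{\infty,Z}$.
\item Let $\sigma,\tilde\sigma\in A_{\infty,Z}$ and $\gamma>0$. If $0\le F\in L^1$, there is $Y\ge F$ with $\int Y\lesssim\int F$ and $\sigma(\sigma/Y)^\gamma,\tilde\sigma(\tilde\sigma/Y)^\gamma\in A_{\infty,Z}$.
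\end{enumerate}
The same is true for the basis of all rectangles.
\end{lem}
\begin{proof}
(1) Let $\sigma=w^{-\delta}$ and $S_wf=(\sigma M_Z^\sigma(|f|^r/\sigma))^{1/r}$. By (W2) with $q=p/r$, this sublinear operator is bounded for the norm $\|fw\|_{L^p}$. Hence so is $Sf=S_wf+\mu^{-1}S_{w/\mu}(\mu f)$. Let $\tau=\sum_{l\ge0}(2\|S\|)^{-l}S^l|f|$. Then $S\tau\lesssim\tau$, so $V=\tau^r/\sigma$ satisfies $\ave{V\sigma}_R\lesssim\ave\sigma_R\operatorname{ess\,inf}_RV$. Therefore $\tau^r=V\sigma$ inherits the $A_{q,Z}$ condition of $\sigma$. The same argument applies to $(\mu\tau)^r$.

(2) Take $q$ with $\sigma,\tilde\sigma\in A_{q,Z}$. By (W1), the operator
\[
Sg=\sigma^{1/q}M_Z(\sigma^{-1/q}g)+\tilde\sigma^{1/q}M_Z(\tilde\sigma^{-1/q}g)
\]
is bounded on $L^q$. Let $Y^{1/q}=\sum_{l\ge0}(2\|S\|)^{-l}S^l(F^{1/q})$. Then $V=(Y/\sigma)^{1/q}$ satisfies $M_ZV\lesssim V$. Hence $\ave{\sigma V^{-q\gamma}}_R\lesssim\ave\sigma_R\ave V_R^{-q\gamma}$. For small $\eps$, Cauchy--Schwarz gives $\ave{\sigma^{-\eps}V^{q\gamma\eps}}_R\lesssim\ave\sigma_R^{-\eps}\ave V_R^{q\gamma\eps}$. So $\sigma V^{-q\gamma}\in A_{\infty,Z}$, and likewise for $\tilde\sigma$.
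\end{proof}

\subsection{Zygmund decomposition of a multilinear form}\label{sub:deco}
Let $\mathscr F$ be the span of the indicators of dyadic rectangles. We study the form $\Lambda(f_0,\dots,f_n)=\ave{T(f_1,\dots,f_n),f_0}$ on $\mathscr F^{n+1}$. For $\mathbf s\in\Z^3$, let $\Lambda_{\mathbf s}$ be its value when each $f_j$ is replaced by $E^1_{s_1}E^2_{s_2}E^3_{s_3}f_j$. Let $\partial_i\Lambda_{\mathbf s}$ be $\Lambda_{\mathbf s}$ minus the same quantity with $s_i$ increased by one. Telescoping first in $t$ and then in $s$ gives
\begin{equation}\label{eq:tele}
\Lambda=\sum_{s\in\Z}\sum_{t\in\Z}\big(\partial_1\partial_2\Lambda_{(s,t,s+t)}+\partial_1\partial_3\Lambda_{(s,t+1,s+t)}\big).
\end{equation}
The boundary terms at infinity are dealt with in Section \ref{sec:coef}.

For an interval $I$, let $h^0_I=1_I$, let $h^1_I$ be $1$ on the left half and $-1$ on the right half of $I$, and let $e^\eta_I=h^\eta_I/|I|$. For rectangles we take tensor products. Fix $a\in\{2,3\}$ and put $\bar a=5-a$. Let $\calD^a$ be the dyadic rectangles with $|I^1||I^2|=2^{4-a}|I^3|$. A \emph{tuple} $\bI=(I_0,\dots,I_n)$ consists of rectangles of $\calD^a$ with the same side lengths.

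A \emph{pattern} is a matrix $\eta=(\eta^i_j)$ of zeros and ones. Slot $j$ is \emph{cancellative in direction $i$} if $\eta^i_j=1$. We require that some slot is cancellative in direction $1$, some slot in direction $a$, and none in direction $\bar a$. For fixed $a$ and $\eta$ put
\[
c(\bI)=|I_0|^{-1}\Lambda(h_{I_0}^{\eta_0},\dots,h_{I_n}^{\eta_n}),\qquad e^i=e^i_{\bI}=\bigotimes_{j=0}^ne^{\eta_j^i}_{I_j^i}.
\]
We have $E_{s-1}f=\sum_{I\in\calD_s}\sum_{\eta=0,1}\ave{f,e^\eta_I}h^\eta_I$, and $E_sf$ is the part with $\eta=0$. So \eqref{eq:tele} says that $\Lambda$ is the sum, over the finitely many $a$ and $\eta$, of the forms
\begin{equation}\label{eq:array}
\sum_{\bI}|I_0|\,c(\bI)\,\ave{f_0\otimes\dots\otimes f_n,\;e^1\otimes e^2\otimes e^3},
\end{equation}
summed scale by scale.

Finally, let $k_i(\bI)\ge0$ be the least integer such that the centres of $I_0^i,\dots,I_n^i$ are within $2^{k_i}|I_0^i|$ of each other. Put $k=(k_1,k_2,k_3)$ and $|k|=k_1+k_2+k_3$. Given one interval in direction $i$, there are $O(2^{nk_i})$ choices for the others.

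\section{Multilinear Zygmund singular integrals}\label{sec:sio}
Fix $\theta\in(0,n]$ and $\alpha\in(0,1)$ with $\alpha\le\theta$. Put
\[
D_\theta(t)=\min(t^\theta,t^{-\alpha}),\qquad D_\alpha(t)=\min(t^\alpha,t^{-\alpha}).
\]
For points $\by=(y_0,\dots,y_n)$, let $d_i=\max_{j,l}|y_{j,i}-y_{l,i}|$. A kernel $K$ is \emph{controlled by} $B$ if $|K|\lesssim B$ and
\[
|K(\by)-K(\by')|\lesssim(|y_{j,i}-y'_{j,i}|/d_i)^\alpha B(\by)
\]
whenever $\by'$ differs from $\by$ only in one coordinate $y_{j,i}$, and by at most $d_i/4$. Below $I_0,\dots,I_n$ are arbitrary dyadic rectangles.

\subsection{Full kernel representation}
There is a kernel $K$, controlled by $D_\theta(d_1d_2/d_3)(d_1d_2d_3)^{-n}$, such that $\Lambda(1_{I_0},\dots,1_{I_n})=\int_{I_0\times\dots\times I_n}K$ whenever two of the $I^1_j$ are disjoint and two of the $I_j^{2,3}$ are disjoint.

\subsection{Partial kernel representations}
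If all $I_j^1$ equal $I^1$ and two of the $I^{2,3}_j$ are disjoint, then $\Lambda(1_{I_0},\dots,1_{I_n})$ is the integral over $\prod_jI_j^{2,3}$ of a kernel $K_{I^1}$, which is controlled by $|I^1|D_\alpha(|I^1|d_2/d_3)(d_2d_3)^{-n}$.

If all $I_j^{2,3}$ equal $I^{2,3}$ and two of the $I^1_j$ are disjoint, it is the integral over $\prod_jI_j^1$ of a kernel $K_{I^{2,3}}$, which is controlled by $|I^{2,3}|d_1^{-n}$.

\subsection{Weak boundedness property}
For dyadic Zygmund rectangles $I$ we assume $|\Lambda(1_I,\dots,1_I)|\lesssim|I|$.

\subsection{Cancellation assumptions: the $T1$ conditions}
For a small $\eps>0$ put
\[
\varphi(k)=2^{-n|k|}\min\big\{2^{-\eps|k|},\,2^{-\theta(k_3-k_1-k_2)}\big\}.
\]
By Lemma \ref{lem:coef}, the assumptions made so far imply $|c(\bI)|\lesssim\varphi(k(\bI))$. Hence the sums below converge absolutely.

Fix $a$ and $\eta$. Given a direction $i$ and a \emph{base slot} $j$, we define an operator $\Sigma^j_i$ on arrays. If a slot other than $j$ is cancellative in direction $i$, then $\Sigma_i^j=0$. Otherwise, $\Sigma_i^jc$ is supported on the diagonal $I^i_0=\dots=I^i_n$. There it equals the sum of $c$ over all positions of the intervals $I_l^i$, $l\ne j$, with everything else fixed. In other words, $\Sigma^j_i$ inserts the function $1$ in direction $i$ into all slots but $j$. These operators are projections, and they commute in different directions.

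Choose slots $j_1$ and $j_a$ that are cancellative in the directions $1$ and $a$, and put
\[
\Sigma_1=\Sigma_1^{j_1},\qquad\Sigma_a=\Sigma_a^{j_a},\qquad\Sigma=\Sigma_{\bar a}^{j_1},\qquad\Sigma'=\Sigma_{\bar a}^{j_a}.
\]
We assume the following for some $\eps>0$ and all $a$, $\eta$.
\begin{itemize}
\item[(C1)] $|\Sigma_1c(\bI)|\lesssim\varphi(k(\bI))$.
\item[(C2)] Consider the arrays $\Sigma_a\Sigma'c$, $\Sigma_1\Sigma c$ and, if $j_1=j_a$, $\Sigma_1\Sigma_ac$. Each is diagonal in two directions; the remaining direction is $i=1$, $a$ and $\bar a$, respectively. For fixed $I_0^i,\dots,I_n^i$, the array is a sequence indexed by planar rectangles. Its Carleson norm is $\lesssim\varphi(k)$, where $k=k(\bI)$.
\item[(C3)] If $j_1=j_a$, then $\Sigma_1\Sigma_a\Sigma c$ has finite Carleson norm as a sequence on $\calD^a$.
\item[(C4)] If $j_1\ne j_a$, then for each $k$ the sequence
\[
\beta_K=\max\big\{|\Sigma_1\Sigma_ac(\bI)|\colon k(\bI)=k,\ \textstyle\prod_i(I_{j_1}^i)^{(k_i)}=K\big\}
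\]
has Carleson norm $\lesssim\varphi(k)$.
\end{itemize}
Condition (C3) puts $T1$ and its adjoint versions in Zygmund product $\BMO$, and (C4) is the condition on the partial adjoints. In (C2), the cases $i=1,2$ are one-parameter $\BMO$ conditions in the plane, while $i=3$ concerns rectangles of a fixed area. Condition (C1) is automatic once $\theta$ and $\alpha$ are lowered to $\eps$, so it plays no role in the unweighted results.

\begin{defn}\label{defn:czz}
We call $T$ a \emph{CZZ operator with decay $\theta$} if it has the full and partial kernel representations and the weak boundedness property, and satisfies (C1)--(C4). It is \emph{paraproduct free} if always $\Sigma_1c=\Sigma_a\Sigma'c=0$.
\end{defn}

In the paraproduct free case all arrays in (C1)--(C4) vanish. The operators of \cite{HLMV,ALM} are of this kind, with $\theta$ the decay exponent of their full kernel and $\alpha$ small.

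\section{Estimates for the coefficients}\label{sec:coef}
This section does not use (C1)--(C4).

\begin{lem}\label{lem:coef}
Let $Q_0,\dots,Q_n$ be dyadic Zygmund rectangles with the same side lengths, and define $k$ as for tuples. Then
\begin{equation}\label{eq:size}
|\Lambda(1_{Q_0},\dots,1_{Q_n})|\lesssim|Q_0|2^{-n|k|}\min\big\{1,\,2^{-\alpha(k_2-k_3)},\,2^{-\theta(k_3-k_1-k_2)}\big\}.
\end{equation}
Moreover, $|c(\bI)|\lesssim\varphi(k(\bI))$ whenever $\eps\le\alpha/5$.
\end{lem}
\begin{proof}
After a Zygmund dilation the $Q_j$ are unit cubes. Let $m_i$ be the measure with density $d_i^{-n}$ on $\prod_jQ_j^i$. Each direction is of one of three kinds.
\begin{itemize}
\item \emph{Separated}: $k_i\ge2$. Then $d_i\sim2^{k_i}$ and $m_i$ has mass $\lesssim2^{-nk_i}$.
\item \emph{Adjacent}: $k_i\le1$ and the intervals are not all equal. Then $d_i\le3$ and $m_i(d_i\sim2^{-l})\lesssim2^{-l}$, since small $d_i$ forces all variables near an endpoint.
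\item \emph{Identical}: the intervals are equal. Then $d_i\le1$ and $m_i(d_i\sim2^{-l})\lesssim1$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:moments}
\int d_i^\gamma\ud m_i\lesssim2^{(\gamma-n)k_i},\qquad\sup_{t>0}\int D_\alpha(td_i^{\pm1})\ud m_i\lesssim2^{-nk_i}.
\end{equation}
The first bound holds for $\gamma>0$, and for $\gamma>-1$ if the direction is not identical.

If directions $2$ and $3$ are both identical, \eqref{eq:size} follows from weak boundedness or from the kernel $K_{Q^{2,3}}$. Otherwise the left side of \eqref{eq:size} is
\[
\lesssim\iiint D_\alpha(d_1d_2/d_3)\ud\tilde m_1\ud m_2\ud m_3.
\]
Here $\tilde m_1=m_1$, unless direction $1$ is identical, in which case $\tilde m_1$ is the unit mass at $d_1=1$. Use the second bound of \eqref{eq:moments} in one of the directions $2,3$, chosen so that the other is not identical. This gives $2^{-n|k|}$. If $k_2\ge2$, we may instead use $D_\alpha(t)\le t^{-\alpha}$ and the first bound, and gain the factor $2^{-\alpha(k_2-k_3)}$. If $k_2\le1$, this factor is $\gtrsim1$.

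For the last factor we may assume $k_3\ge2$. We claim that the full kernel then represents the pairing even if direction $1$ is identical. Indeed, cut the common interval into $2^l$ equal pieces. The full kernel represents all off-diagonal terms. By the partial kernel estimate, the diagonal terms contribute $O(2^l2^{-l(1+\alpha)})$, which tends to $0$. Now $D_\theta(t)\le t^\theta$ and \eqref{eq:moments} give the factor $2^{-\theta(k_3-k_1-k_2)}$.

The functions $h_{I_j}^{\eta_j}$ are constant on boundedly many dyadic Zygmund rectangles of a common size. So $|I_0|c(\bI)$ obeys \eqref{eq:size}. Let $i\in\{1,a\}$ and $k_i\ge4$. Split the functions into indicators in the directions $2,3$ if $i=1$, and in direction $1$ if $i=a$. Each resulting pairing is given by one full or partial kernel. In a slot that is cancellative in direction $i$, subtract the value of this kernel at the centre of the interval. The integrals above then gain the factor $2^{-\alpha k_i}$. The claim follows from $|k|\le5\max\{k_1,k_a,k_2-k_3,k_3-k_1-k_2\}$.
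\end{proof}

We can now justify \eqref{eq:tele}. Let the $f_j$ be supported in $[-2^N,2^N]^3$ and constant on dyadic cubes of side $2^{-N}$. Both sums in \eqref{eq:tele} are then finite towards $-\infty$. For fixed $s$ and $t\to\infty$, the averaged functions have size $O(4^{-t})$ and live on $O(1)$ Zygmund rectangles of volume $O(4^t)$. Hence $\partial_1\Lambda_{(s,t,s+t)}=O(4^{-nt})$ by \eqref{eq:size}. The remaining boundary term is $\Lambda_{(s,-N-s,-N)}$ as $s\to\infty$. Here the functions have size $O(2^{-s})$ and support of volume $O(2^s)$, and only $O(s)$ values of $k$ occur. By \eqref{eq:size} this term is $O(s2^{-ns})$.

\section{Structural decomposition of Zygmund forms}\label{sec:struct}

\subsection{Model forms}
For $\kappa\in\Z$, let $\calK_\kappa$ be the dyadic rectangles with $|K^3|=2^\kappa|K^1||K^2|$. For each slot $j$ and each direction, fix one of the symbols $E,\nabla$ and a non-negative integer. Let $P_{j,K}$ be the tensor product of the three chosen operators, each taken that many generations below the corresponding side of $K$.

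Distinguish a direction $i$ and write $K=J\times R$, where $J=K^i$. Put
\[
F_j(K,y)=\ave{|P_{j,K}f_j(y,\cdot)|}_{3R},\qquad F_j(K)=\fint_{3J}F_j(K,y)\ud y,
\]
where $y$ is the $i$th coordinate. Let $q_j=2$ if slot $j$ has $\nabla$ in direction $i$ or in both other directions. Let $\tilde q_j=2$ if it has $\nabla$ in some direction other than $i$. In all other cases these exponents are $\infty$.

\begin{defn}
A \emph{model form with parameter $\kappa$} is a family $(\Lambda_K)_{K\in\calK_\kappa}$ of $(n+1)$-linear forms with $|\Lambda_K|\le A_K$, where $A_K$ is of one of the following types.
\begin{enumerate}
\item \emph{Shift}: $A_K=|K|\prod_jF_j(K)$. At least two of the $q_j$ and two of the $\tilde q_j$ equal $2$.
\item \emph{Partial paraproduct}:
\[
A_K=|K|\fint_{(3J)^{n+1}}\beta_{J,\by,R}\prod_jF_j(K,y_j)\ud\by,
\]
where $\|(\beta_{J,\by,R})_R\|_{\mathcal C}\le1$ for all $J$ and $\by$. At least two of the $q_j$ and one of the $\tilde q_j$ equal $2$.
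\item \emph{Full paraproduct}: $A_K=|K|\beta_K\prod_jF_j(K)$, where $\|\beta\|_{\mathcal C}\le1$. At least one $q_j$ and one $\tilde q_j$ equal $2$.
\end{enumerate}
\end{defn}
Note that $\Lambda_K$ depends only on the values of its arguments on $5K$.

\begin{prop}\label{prop:rep}
Let $T$ be a CZZ operator. For each $k$ there are $O((1+|k|)^2)$ model forms $(\Lambda_K^{k,\iota})_K$, with parameters $\kappa\le(k_3-k_1-k_2)_+$, such that
\begin{equation}\label{eq:rep}
\Lambda=C\sum_k2^{n|k|}\varphi(k)\sum_\iota\sum_K\Lambda_K^{k,\iota}
\end{equation}
at every point of $\mathscr F^{n+1}$ where the right side converges absolutely.
\end{prop}

\subsection{Moving intervals in one direction}
In this subsection $\bI=(I_0,\dots,I_n)$ consists of intervals of $\calD_s$, the integer $k=k(\bI)$ is fixed, and the base slot is $0$. A family of tensors $\bI\mapsto\bigotimes_j\phi_{j,\bI}$ has \emph{level} $r\ge0$ if the following two conditions hold. First, $\ave{f,\phi_{j,\bI}}=\ave{P_jf,\psi_{j,\bI}}$, where $P_j$ is $E_{s+t_j}$ or $\nabla_{s+t_j}$, and neither the symbol nor $t_j\le r$ depends on $s$ or $\bI$. Second,
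\begin{equation}\label{eq:level}
\sum_{\bI\colon I_0\subset J}|I_0|\prod_{j=0}^n|\psi_{j,\bI}(y_j)|\lesssim2^{nk}|J|^{-n}\prod_{j=0}^n1_{3J}(y_j),\qquad J\in\calD_{s+r}.
\end{equation}

Let $e=\bigotimes_je^{\eta_j}_{I_j}$. If no slot $j\ne0$ is cancellative, let $e_r$ be obtained from $e$ by replacing each $I_j$, $j\ne0$, with $I_0^{(r)}$. Otherwise put $e_r=0$.

\begin{lem}\label{lem:path}
The family $e$ has level $k$, and $e_r$ has level $r$. The difference $e-e_r$ is a sum of $O(1+k+r)$ families with levels between $k$ and $r$, each having $\nabla$ in a slot other than the base. In all these families the cancellative slots have $\nabla$.
\end{lem}
\begin{proof}
The pairing with $e^0_L$ is an average of $Ef$ over $L$. The pairings with $e^1_L$, with $e^0_L-e^0_{L'}$ for a child $L'$ of $L$, and with $e^0_L-e^0_{L'}$ for a neighbour $L'$ of $L$, are bounded multiples of an average of $\nabla f$. In the first two cases the average is over the left half of $L$, and in the third over the left one of the two intervals.

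If $e_r\ne0$, we pass from $e$ to $e_r$ by such steps, changing one non-base slot at a time. In the first stage we raise each $I_j$ to $I_j^{(k)}$. This interval equals $J=I_0^{(k)}$ or is adjacent to it, and we move it to $J$. For $e$, and for each difference of this stage, we have
\[
|\psi_{j,\bI}|\lesssim1_{I_j^{(t)}}/|I_j^{(t)}|\quad\text{with a fixed }t\le k,\qquad\text{or}\qquad|\psi_{j,\bI}|\lesssim1_{3J}/|J|.
\]
In both cases $\sum_{I_j\subset3J}|I_j||\psi_{j,\bI}|\lesssim1_{3J}$ for the majorant. Summing over the $I_j$ independently gives \eqref{eq:level} with level $k$.

In the second stage we move all non-base slots from $I_0^{(k)}$ to $I_0^{(r)}$, one generation at a time. For a step between $I_0^{(t)}$ and $J=I_0^{(t+1)}$ we have $|\psi_{0,\bI}|\lesssim1_{I_0}/|I_0|$ and $|\psi_{j,\bI}|\lesssim1_J/|J|$ for $j\ne0$. There are $O(2^{nk})$ tuples for each $I_0$, so \eqref{eq:level} holds with level $t+1$. The same count applies to $e_r$.
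\end{proof}

\subsection{Proof of Proposition \ref{prop:rep}}
Fix $a$ and $\eta$, and split the array in \eqref{eq:array} as $c=c_1+\dots+c_5$, where
\begin{align*}
c_1&=(1-\Sigma_1)(1-\Sigma_a\Sigma')c,&c_2&=(1-\Sigma_a)(1-\Sigma)\Sigma_1c,\\
c_3&=(1-\Sigma_1)\Sigma_a\Sigma'c,&c_4&=(1-\Sigma_a)\Sigma_1\Sigma c,\qquad c_5=\Sigma_1\Sigma_ac.
\end{align*}
The entries of a sequence are bounded by its Carleson norm. So Lemma \ref{lem:coef} and (C1)--(C4) show that $|c_1|+|c_2|\lesssim\varphi(k)$.

We use two identities. Pairing $\Sigma^j_i\tilde c$ with $e^i$ is the same as pairing $\tilde c$ with $e^i_0$, where the base slot is $j$. And if $\Sigma_i^j\tilde c=0$, then $\tilde c$ pairs to zero with $e^i_r$, even if $r$ depends on the intervals in the other directions. At a fixed scale all sums converge absolutely.

Suppose that an array $\tilde c$ is paired with a product of three families of levels $l_1,l_2,l_3$. Fix $k$, and group the tuples according to the rectangle $K$ whose $i$th side is the $l_i$th ancestor of the base interval. Then $K\in\calK_\kappa$ with $\kappa\le l_3-l_1-l_2$. By \eqref{eq:level}, the partial sum belonging to $K$ is
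\begin{equation}\label{eq:group}
\lesssim2^{n|k|}\max|\tilde c|\cdot|K|\prod_jF_j(K),
\end{equation}
where the maximum is over the group.

\subsubsection*{The array $c_1$}
The base slot is $j_1$ in direction $1$, and $j_a$ in directions $2$ and $3$. We first subtract $e^2_0\otimes e_0^3$, using $\Sigma_a\Sigma'c_1=0$. Then we subtract $e^1_r$ with
\[
r=(k_3-k_2)_+,
\]
using $\Sigma_1c_1=0$. Thus $e^1\otimes e^2\otimes e^3$ may be replaced by
\[
(e^1-e^1_r)\otimes\big[e^2\otimes(e^3-e^3_0)+(e^2-e_0^2)\otimes e_0^3\big].
\]
Expand by Lemma \ref{lem:path}. In every term $l_1\ge\min(k_1,r)$ and $l_3-l_2\le r$. Hence $\kappa\le(r-k_1)_+=(k_3-k_1-k_2)_+$. Two slots have $\nabla$ in direction $1$. Slot $j_a$ has $\nabla$ in direction $a$, and another slot has $\nabla$ in direction $2$ or $3$. By \eqref{eq:group} we obtain shifts with distinguished direction $1$.

\subsubsection*{The array $c_2$}
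Here $k_1=0$, and the base slot in direction $\bar a$ is $j_1$. Subtracting first in direction $3$ and then in direction $2$, we may use
\[
e^1\otimes(e^2-e^2_{k_3})\otimes(e^3-e^3_0).
\]
Now $l_2\ge\min(k_2,k_3)$ and $l_3\le k_3$, so $\kappa\le(k_3-k_2)_+$. Two slots have $\nabla$ in direction $a$. Slot $j_1$ has $\nabla$ in direction $1$, and another slot has $\nabla$ in direction $\bar a$. We obtain shifts with distinguished direction $a$.

\subsubsection*{Partial paraproducts}
Consider $c_3$, $c_4$ and, if $j_1=j_a$, the array $(1-\Sigma)c_5$. In each case the form is that of an array $\tilde c$ from (C2), with $e^i$ replaced by $e^i-e^i_0$ in the remaining direction $i$. The other two directions are diagonal and have level $0$. Hence $\kappa\le k_3$ if $i=3$, and $\kappa\le0$ otherwise. Expand $e^i-e^i_0$ by Lemma \ref{lem:path}, and for each term put
\[
\beta_{J,\by,R}=\frac{|J|^n}{C2^{nk_i}\varphi(k)}\sum_{\bI^i}|I_0^i|\,|\tilde c(\bI^i,R)|\prod_j|\psi_{j,\bI^i}(y_j)|.
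\]
The sum is over the intervals in direction $i$ with the given $k_i$ and with base interval in $J$. By (C2), \eqref{eq:level} and the triangle inequality, the Carleson norm in $R$ is at most $1$.

We distinguish direction $i$. If $i=1$, two slots have $\nabla$ in direction $i$, and $\tilde q_{j_a}=2$. If $i=a$, two slots have $\nabla$ in direction $i$, and $\tilde q_{j_1}=2$. If $i=\bar a$, a slot other than $j_1$ has $\nabla$ in direction $i$, while $j_1$ has $\nabla$ in both other directions, so that $q_{j_1}=\tilde q_{j_1}=2$. In all cases we obtain partial paraproducts.

\subsubsection*{Full paraproducts}
It remains to consider $\Sigma c_5$ if $j_1=j_a$, and $c_5$ if $j_1\ne j_a$. We keep the tensors $e^i$, which have level $k_i$, and use $j_1$ as the base in direction $\bar a$. Only $k_{\bar a}$ can be non-zero, so the bound on $\kappa$ holds. With distinguished direction $1$ we have $q_{j_1}=\tilde q_{j_a}=2$. By \eqref{eq:group} and (C3) or (C4), these are full paraproducts. \qed

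\section{Boundedness of the model forms}\label{sec:bound}
We start with an unweighted estimate. Its constants do not depend on the model form.

\begin{lem}\label{lem:N}
For each model form there are operators $N_j$, bounded on $L^u$ for all $1<u<\infty$, such that for every set $U$
\[
\sum_{K\colon|K\cap U|\le|K|/4}A_K(f_0,\dots,f_n)\lesssim\int_{\R^3\setminus U}\prod_{j=0}^nN_jf_j.
\]
\end{lem}
\begin{proof}
Write $x=(x_i,z)$, where $i$ is the distinguished direction, and put
\[
N_jf_j(x)=\Big\|1_J(x_i)\fint_{3J}\big\|1_R(z)F_j(K,y)\big\|_{\ell^{\tilde q_j}_R}\ud y\Big\|_{\ell^{q_j}_J}.
\]
We keep only some of the factors $\nabla$ of $P_{j,K}$. We keep none if $q_j=\tilde q_j=\infty$, the one in direction $i$ if only $q_j=2$, one in another direction if only $\tilde q_j=2$, and two if $q_j=\tilde q_j=2$. Call their product $\nabla_K$. All other factors, and the average over $3R$, are dominated by a fixed composition $\mathfrak M$ of the operators $M^1,M^2,M^3$. Thus
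\[
N_jf_j\lesssim\Big\|M^i\big(\|\mathfrak M\nabla_Kf_j\|_{\ell^{\tilde q_j}}\big)\Big\|_{\ell^{q_j}},
\]
where the inner norm is over the scales of $R$ for a fixed scale of $J$, and the outer norm is over the scales of $J$. Any two side lengths of $K$ determine the third. Hence each scale, or pair of scales, of the kept factors occurs at most once in the $\ell^2$ sums. An $\ell^\infty$ norm is taken either of a quantity that does not depend on that scale, or of an inner $\ell^2$ sum that is the same for all scales of $J$. The $L^u$ bound follows from the Fefferman--Stein inequality and Lemma \ref{lem:LP}.

Call $K$ good if $|K\cap U|\le|K|/4$. By Minkowski's inequality, the mixed norm $\ell^{q_j}_J\ell^{\tilde q_j}_R$ of $1_K(x)F_j(K)$ is at most $N_jf_j(x)$. For shifts, use $|K|\le2|K\setminus U|$ and H\"older's inequality in the sums. For full paraproducts, first apply Lemma \ref{lem:dual} with $H_K=K\setminus U$.

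For partial paraproducts, let $U_t=\{z\colon(t,z)\in U\}$. If $K=J\times R$ is good, then $|R\cap U_t|\le|R|/2$ for at least half of the points $t\in J$. Apply Lemma \ref{lem:dual} in the plane for fixed $J$, $t$ and $\by$. The sum over good $K$ is then
\[
\lesssim\sum_J\int_J\int_{\R^2\setminus U_t}\fint_{(3J)^{n+1}}\Big(\sum_R1_R(z)\prod_jF_j(K,y_j)^2\Big)^{1/2}\ud\by\ud z\ud t.
\]
H\"older's inequality, first in $R$ and then in $J$, completes the proof.
\end{proof}

For $K\in\calK_\kappa$ let $\hat K=5\big((K^1)^{(\kappa_+)}\times K^{2,3}\big)$. Then $5K\subset\hat K\in\calB$. The next lemma is the main step.

\begin{lem}\label{lem:local}
Let $(\Lambda_K)$ be a model form with parameter $\kappa$. Let $1<u_j<\infty$ and $\sum_{j=0}^n1/u_j=1+\rho\ge1$. Let $G$ be a set and $\calF\subset\calK_\kappa$, with $|G\cap\hat K|\ge|\hat K|/2$ for all $K\in\calF$. Suppose that $|g_j|\le\omega_j$, where $\omega_j^{u_j}\in A_{\infty,Z}$ and $\omega_j\le1$ on $G$. Then
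\[
\sum_{K\in\calF}|\Lambda_K(g_0,\dots,g_n)|\lesssim2^{\rho\kappa_+}|G|.
\]
\end{lem}
\begin{proof}
We may assume that $\calF$ is finite. Let $\Omega=\bigcup_{K\in\calF}\hat K$. Then $\Omega\subset\{M_{\calB}1_{G\cap\Omega}\ge1/2\}$, so Lemma \ref{lem:stack}(1) gives
\[
|\Omega|\lesssim|G|,\qquad\int_\Omega\omega_j^{u_j}\lesssim\int_{G\cap\Omega}\omega_j^{u_j}\le|\Omega|.
\]
We may replace $g_j$ by $g_j1_\Omega$. By Lemma \ref{lem:N}, the function $\Phi=\sum_jN_j(g_j1_\Omega)^{u_j}$ satisfies $\int\Phi\lesssim|\Omega|$. Put $U=\{\Phi>C_02^{\kappa_+}\}$. Since $\prod_jN_j(g_j1_\Omega)\le\Phi^{1+\rho}$, the rectangles with $|K\cap U|\le|K|/4$ contribute
\[
\lesssim\int_{\R^3\setminus U}\Phi^{1+\rho}\lesssim(C_02^{\kappa_+})^\rho|\Omega|.
\]

Let $\calF'$ consist of the other rectangles of $\calF$. For $K\in\calF'$ we have $5K\subset V:=\{M_S1_U>1/500\}$, and hence $\hat K\subset\{M^11_V\ge2^{-\kappa_+}\}$. The weak $(1,1)$ inequality for $M^1$ and the strong maximal theorem give
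\[
\Big|\bigcup_{K\in\calF'}\hat K\Big|\lesssim2^{\kappa_+}|V|\lesssim2^{\kappa_+}|U|\lesssim|\Omega|/C_0.
\]
Fix $C_0$ so that the left side is at most $|\Omega|/2$. The family $\calF'$ satisfies the same hypotheses, so we can iterate and sum a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:majorant}]
Lowering the $r_j$, we may assume $\sum_j1/r_j=1+\theta$. By the reverse H\"older inequality there are $u_j>r_j$ with $\tau_j^{u_j}\in A_{\infty,Z}$ and $\sum_j1/u_j=1+\rho$, where $0\le\rho<\theta$.

Fix a model form, and let $|f_j|\le\tau_j$ for $j=0,\dots,n$. For $l\in\Z^{n+1}$ let
\begin{align*}
\calF_l&=\{K\colon2^{l_j}\le\ave{\tau_j}_{\hat K}<2^{l_j+1}\text{ for all }j\},\\
G_l&=\{x\colon C^{-1}2^{l_j}\le\tau_j(x)\le C2^{l_j}\text{ for all }j\}.
\end{align*}
By Lemma \ref{lem:stack}(2), if $C$ is large then $G_l$ covers half of $\hat K$ for every $K\in\calF_l$. The sets $G_l$ have bounded overlap. Lemma \ref{lem:local}, applied with $\omega_j=\tau_j/(C2^{l_j})$, gives
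\begin{equation}\label{eq:model}
\sum_K|\Lambda_K(f_0,\dots,f_n)|\lesssim2^{\rho\kappa_+}\sum_l2^{l_0+\dots+l_n}|G_l|\lesssim2^{\rho\kappa_+}\int\tau_0\cdots\tau_n.
\end{equation}
Taking a weighted geometric mean of the two terms in the definition of $\varphi$, we get
\begin{equation}\label{eq:sum}
2^{n|k|}\varphi(k)\,2^{\rho(k_3-k_1-k_2)_+}\le2^{-\eps(1-\rho/\theta)|k|}.
\end{equation}
So the series \eqref{eq:rep}, with absolute values, is $\lesssim\int\tau_0\cdots\tau_n$.

Take all $r_j$ slightly below $n+1$, and use the majorants of Lemma \ref{lem:RdF}(1) with $p=n+1$ and $w=\mu=1$. It follows that \eqref{eq:rep} converges absolutely on $(L^{n+1})^{n+1}$ and defines a bounded extension of $\Lambda$. From now on $T$ denotes this extension. The first claim follows for $f_j\in L^{n+1}$ by taking the supremum over $f_0\in L^{n+1}$ with $|f_0|\le\tau_0$.

Now let the $\tau_j$ be $A_\infty$ weights for all rectangles. If $\kappa>0$, the change of variables $x_3\mapsto2^{-\kappa}x_3$ turns the model form into one with parameter $0$, and it preserves the constants of the $\tau_j$. So \eqref{eq:model} holds without the factor $2^{\rho\kappa_+}$. We may then take $u_j$ close to $1$, with no restriction on $\rho$.
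\end{proof}

\begin{rem}
The proof uses the assumptions on $T$ only with some decay larger than $\rho$, and $\rho<\theta$ depends only on the weights. So it is enough that $T$ has every decay $\theta'<\theta$, and logarithmic losses are harmless. In particular, Theorem \ref{thm:weights} gives all $A_{\vec p,Z}$ estimates for the bilinear Fefferman--Pipher multipliers. These are shown in \cite[Appendix A]{ALM} to have decay $2$ up to a logarithm.
\end{rem}

\section{Commutators and weighted estimates in the Zygmund dilation setting}\label{sec:comm}
The estimates of this section are proved for bounded, compactly supported $f_j$ such that $b$ is bounded on $\{f_1\ne0\}$. They extend by density when the $p_j$ are finite. We normalize $\|b\|_{\bmo_Z(\nu)}=1$.

\subsection{Majorants for commutators}
\begin{lem}\label{lem:omega}
Let $q\ge1$ and $\nu,v,\nu^qv\in A_{\infty,Z}$. Then $(\nu+|b-\zeta|)^qv\in A_{\infty,Z}$ uniformly in $\zeta\in\mathbb C$.
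\end{lem}
\begin{proof}
Fix a Zygmund rectangle $R$ and write $b_Q=\ave b_Q$. We use a standard stopping argument in $\calD(R)$, as in \cite{LORR}. Starting from $R$, let the successors of $Q$ be the maximal $Q'\subset Q$ with $\ave{|b-b_Q|}_{Q'}>4\ave{|b-b_Q|}_Q$. They cover at most a quarter of $Q$. The resulting family $\mathcal S$ satisfies
\[
|b-b_R|1_R\lesssim\sum_{Q\in\mathcal S}\ave{|b-b_Q|}_Q1_Q\le\sum_{Q\in\mathcal S}\ave\nu_Q1_Q.
\]
By Lemma \ref{lem:stack}, there are disjoint sets $H_Q\subset Q$ with $|H_Q|\ge|Q|/2$, $\nu\gtrsim\ave\nu_Q$ on $H_Q$, and $v(Q)\lesssim v(H_Q)$. Hence, for $g\ge0$,
\[
\int_R|b-b_R|gv\lesssim\sum_{Q\in\mathcal S}\ave\nu_Q\frac{\ave{gv}_Q}{\ave v_Q}v(H_Q)\lesssim\int_R\nu\,(M^v_{\calD(R)}g)\,v.
\]
Doob's inequality and duality give $\ave{|b-b_R|^qv}_R\lesssim\ave{\nu^qv}_R$.

Let $W=(\nu+|b-\zeta|)^qv$ and $\gamma=|b_R-\zeta|$. We have shown that $\ave W_R\lesssim\ave{\nu^qv}_R+\gamma^q\ave v_R$. On the other hand,
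\[
W^{-1}\le(\nu^qv)^{-1},\qquad\gamma^qW^{-1}\le(1+|b-b_R|/\nu)^qv^{-1}.
\]
For small $\eps$, H\"older's inequality and $\ave{|b-b_R|}_R\le\ave\nu_R$ now give
\[
\ave{W^{-\eps}}_R^{1/\eps}\lesssim\min\big\{\ave{\nu^qv}_R^{-1},\,\gamma^{-q}\ave v_R^{-1}\big\}\lesssim\ave W_R^{-1}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:commmaj}
Let $T$, $r_j$, $\tau_j$ and $f_j$ be as in the first part of Theorem \ref{thm:majorant}. Let $\nu\in A_{\infty,Z}$ and $(\nu^m\tau_j)^{r_j}\in A_{\infty,Z}$ for $j=0,1$. Then
\[
\int|T^m_b(f_1,\dots,f_n)|\tau_0\lesssim\int\nu^m\tau_0\cdots\tau_n.
\]
If $\nu=1$ and the $\tau_j$ are $A_\infty$ weights for all rectangles, this holds for every $\theta$.
\end{thm}
\begin{proof}
Let $|f_0|\le\tau_0$, with $f_0$ in the same class as $f_1$. By \eqref{eq:rep}, it suffices to bound the sum over $K$ of the absolute values of
\begin{equation}\label{eq:binom}
\sum_{h=0}^m\binom mh(-1)^h\Lambda_K\big((b-\zeta)^{m-h}f_0,(b-\zeta)^hf_1,f_2,\dots,f_n\big).
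\end{equation}
This expression does not depend on $\zeta$, so we may choose $\zeta$ for each $K$.

Sort the rectangles by $l$ as before, by the integer $l'$ with $2^{l'}\le\ave\nu_{\hat K}<2^{l'+1}$, and by a point $\zeta\in2^{l'}(\Z+\sqrt{-1}\,\Z)$ nearest to $\ave b_{\hat K}$. Let
\[
G_{l,l',\zeta}=G_l\cap\{C^{-1}2^{l'}\le\nu\le C2^{l'}\}\cap\{|b-\zeta|\le C2^{l'}\}.
\]
These sets have bounded overlap. By Lemma \ref{lem:stack}(2) and (3), if $C$ is large then each of them covers half of $\hat K$ for all $K$ in its class.

The first two arguments in \eqref{eq:binom} have the majorants $(\nu+|b-\zeta|)^{m-h}\tau_0$ and $(\nu+|b-\zeta|)^h\tau_1$. On $G_{l,l',\zeta}$ these are $\lesssim2^{(m-h)l'+l_0}$ and $\lesssim2^{hl'+l_1}$. The weights $(\nu^h\tau_j)^{r_j}$, $0\le h\le m$, $j=0,1$, lie in $A_{\infty,Z}$ as geometric means. So by Lemma \ref{lem:omega}, the powers $r_0$ and $r_1$ of the two majorants lie in $A_{\infty,Z}$ uniformly in $\zeta$. We can therefore choose $u_j$ and $\rho<\theta$ as before, independently of the class. Lemma \ref{lem:local} bounds the sum over $K$ by a constant times
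\[
2^{\rho\kappa_+}\sum_{l,l',\zeta}2^{ml'+l_0+\dots+l_n}|G_{l,l',\zeta}|\lesssim2^{\rho\kappa_+}\int\nu^m\tau_0\cdots\tau_n.
\]
Now sum over the model forms using \eqref{eq:sum}.

For the last claim we again dilate $x_3$ when $\kappa>0$. A rectangle $R$ with $|R^3|=2^\kappa|R^1||R^2|$ lies in a Zygmund rectangle of volume $2^\kappa|R|$. So the John--Nirenberg inequality gives $\ave{|b-\ave b_R|}_R\lesssim1+\kappa$. The dilated symbol thus has $\bmo_Z$ norm $\lesssim1+\kappa$, and the factor $(1+\kappa)^m$ is absorbed by $2^{-\eps|k|}$.
\end{proof}

\subsection{Weighted norm inequalities}
\begin{thm}\label{thm:two}
Let $T$ be an $n$-linear CZZ operator with decay $\theta$, and let $\sum_{j=0}^n1/r_j\le1+\theta$. Suppose that $\nu\in A_{\infty,Z}$, and that both $\vec w$ and $(w_1\nu^{-m},w_2,\dots,w_n)$ belong to $A_{\vec p,\vec r,Z}$. Then
\[
\|T^m_b(f_1,\dots,f_n)w\nu^{-m}\|_{L^p}\lesssim\|b\|^m_{\bmo_Z(\nu)}\prod_{j=1}^n\|f_jw_j\|_{L^{p_j}}.
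\]
\end{thm}
\begin{proof}
Let $\sigma_j=w_j^{-\delta_j}$. Then $\sigma_j^{-1/\delta_j}=\prod_{l\ne j}\sigma_l^{1/\delta_l}$. If $\eps\delta_j\sum_{l\ne j}1/\delta_l=1$, H\"older's inequality gives $\ave{\sigma_j^{-\eps}}_R^{1/(\eps\delta_j)}\le\prod_{l\ne j}\ave{\sigma_l}_R^{1/\delta_l}$. Hence $\sigma_j\in A_{\infty,Z}$ for all $j=0,\dots,n$. The same applies to the second tuple of weights, in which $w_0$ becomes $\tilde w_0=\nu^mw_0$.

For $j\ge1$ take majorants $\tau_j$ of $f_j$ from Lemma \ref{lem:RdF}(1), with $\mu=\nu^m$ for $j=1$ and $\mu=1$ otherwise. Put
\[
F=\prod_{j=1}^n\tau_jw_j,\qquad H=|T^m_b(f_1,\dots,f_n)|/\tilde w_0.
\]
By H\"older's inequality, $\|F\|_{L^p}\lesssim\prod_j\|f_jw_j\|_{L^{p_j}}$. Theorem \ref{thm:commmaj} says that
\begin{equation}\label{eq:HF}
\int H\,\tau_0\tilde w_0\lesssim\int F\,\tau_0\tilde w_0\qquad\text{whenever }\tau_0^{r_0},(\nu^m\tau_0)^{r_0}\in A_{\infty,Z}.
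\end{equation}
It remains to show that $\|H\|_{L^p}\lesssim\|F\|_{L^p}$. If $p\ge1$, dualize and apply Lemma \ref{lem:RdF}(1) with the exponents $r_0,p_0$, the weight $\tilde w_0$ and $\mu=\nu^m$.

Let $p<1$, so that $p_0<0$. Apply Lemma \ref{lem:RdF}(2) to $F^p$, with the weights $\sigma_0$ and $\tilde\sigma_0=\tilde w_0^{-\delta_0}$ and with $\gamma=-r_0/p_0$. Put $\tau_0=Y^{1/p_0}/\tilde w_0$. Then $\tau_0^{r_0}=\tilde\sigma_0(\tilde\sigma_0/Y)^\gamma$ and $(\nu^m\tau_0)^{r_0}=\sigma_0(\sigma_0/Y)^\gamma$. So \eqref{eq:HF} gives $\int HY^{1-1/p}\lesssim\int FY^{1-1/p}\le\int Y$. Finally,
\[
\int H^p\le\Big(\int HY^{1-1/p}\Big)^p\Big(\int Y\Big)^{1-p}\lesssim\int Y\lesssim\int F^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bloom}]
Apply Theorem \ref{thm:two} with $n=1$, $w_1=\mu^{1/p}$ and
\[
1/r_0=1/p'+\theta/p,\qquad1/r_1=1/p+\theta/p'.
\]
Then $1/r_0+1/r_1=1+\theta$, $\delta_0=p/\theta$ and $\delta_1=p'/\theta$. The two weight conditions say exactly that $\mu^{1/\theta},\lambda^{1/\theta}\in A_{p,Z}$. By H\"older's inequality, $\mu,\lambda\in A_{p,Z}$ and $\nu^m\in A_{2,Z}$, so $\nu\in A_{\infty,Z}$.
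\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Case (1) is Theorem \ref{thm:two} with $\nu=1$. For case (2), repeat its proof with all $r_j=1$ and the basis of all rectangles, using the last claim of Theorem \ref{thm:commmaj}. The negative statement is Proposition \ref{prop:sharp}.
\end{proof}

\appendix
\section{Counterexamples}\label{app}

\subsection*{Sharpness of the weight classes}
The weights below are asymmetric variants of the examples in \cite{HLMV}.

\begin{prop}\label{prop:sharp}
If $\sum_{j=0}^n1/r_j>1+\theta$, then \eqref{eq:main} fails with $m=0$ for some $\vec w\in A_{\vec p,\vec r,Z}$ and some paraproduct free CZZ operator with decay $\theta$.
\end{prop}
\begin{proof}
We have $\sum_{j=0}^n1/\delta_j=\sum_{j=0}^n1/r_j-1>\theta$. Fix a small $\eps>0$ and put $a_j=1/\delta_j-\eps>0$. Define
\begin{align*}
(a_0^+,\dots,a_n^+)&=\Big(-\sum_{j\ge1}a_j,a_1,\dots,a_n\Big),\\
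(a_0^-,\dots,a_n^-)&=(a_0,-a_0,0,\dots,0).
\end{align*}
Let $\omega(x)=\min(1,|x_1x_2/x_3|)$ and $w_j=\omega^{a_j^\pm}$, where $\pm$ is the sign of $x_3$. Then $w_0\cdots w_n=1$.

For a Zygmund rectangle $R$, let $X_i=\sup_R|x_i|$ and $\omega_R=\min(1,X_1X_2/X_3)$. If $\operatorname{dist}(R^3,0)<|R^3|$, then $\omega_R\ge1/8$. Otherwise $|x_3|\ge X_3/2$ on $R$. In both cases $\omega_R|x_1x_2|/(X_1X_2)\le\omega\le8\omega_R$ on $R$. Hence $\ave{\omega^{-\gamma}}_R\lesssim\omega_R^{-\gamma}$ for every $\gamma<1$, in particular for $\gamma=\delta_ja_j^\pm$. If $R$ meets $\{x_3=0\}$, then $\omega_R\sim1$. If it does not, the powers of $\omega_R$ cancel because $\sum_ja_j^\pm=0$. So $\vec w\in A_{\vec p,\vec r,Z}$.

Let $\psi\ne0$ be smooth, real, odd and supported in $\{1<|t|<2\}$. Put
\[
\psi_l(x)=\psi(x_1)\psi(x_2)\psi(2^{-l}x_3),\qquad\Lambda=\sum_{l\ge1}2^{-\eps l}\Lambda_l,\qquad\Lambda_l=2^{-l(\theta+n)}\prod_{j=0}^n\int f_j\psi_l.
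\]
The kernel of $\Lambda_l$ lives where $d_1,d_2,2^{-l}d_3\le4$, so differentiating in direction $i$ costs at most $C/d_i$. The controlling functions of Section \ref{sec:sio} are non-increasing in each $d_i$. It is therefore enough to check the size bounds at $d_1=d_2=2^{-l}d_3=4$. For the full kernel, both sides are then $\sim2^{-l(\theta+n)}$. For the partial kernels and weak boundedness, use
\[
\Big|\int_I\psi\Big|\lesssim\min(|I|,1),\qquad\Big|\int_I\psi(2^{-l}\cdot)\Big|\lesssim\min(|I|,2^l).
\]
The bounds are uniform in $l$, and $\int\psi=0$. So $\Lambda$ defines a paraproduct free CZZ operator $T$.

Test it on $f_j=\psi_l1_{\{x_3>0\}}$. The $\psi_l$ have disjoint supports, so $T(f_1,\dots,f_n)$ is a multiple of $\psi_l$, with a coefficient $\sim2^{-l(\theta+\eps)}$. On the support of $\psi_l$ we have $\omega\sim2^{-l}$. Integrating over $\{x_3<0\}$ on the left side of \eqref{eq:main}, we get
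\[
\frac{\|T(f_1,\dots,f_n)w\|_{L^p}}{\prod_{j=1}^n\|f_jw_j\|_{L^{p_j}}}\gtrsim2^{l(a_0+\dots+a_n-\theta-\eps)}.
\]
This is unbounded in $l$ if $\eps$ is small.
\end{proof}

\subsection*{Bi-parameter $T1$ conditions are not enough}
\begin{prop}\label{prop:naive}
There are bounded operators $T_L$ on $L^2(\R^3)$, $L=1,2,\dots$, with the following properties, uniformly in $L$.
\begin{enumerate}
\item They have the full and partial kernel representations with $n=\theta=1$.
\item $T_L(g\otimes1)=T_L^*(g\otimes1)=0$ for all bounded $g=g(x_1)$. In particular, $T_L$, its adjoint and its partial adjoints on $\R\times\R^2$ annihilate $1$.
\item $\int_R(|T_L1_R|+|T_L^*1_R|)\lesssim|R|$ for all rectangles $R$.
\end{enumerate}
Nevertheless, $\|T_L\|_{L^2\to L^2}\ge L$.
\end{prop}
\begin{proof}
Let $\phi\in C_c^\infty(-1,1)$ be non-negative with integral $1$, and let $\phi_l=2^l\phi(2^l\cdot)$. In the variables $(x_1,x_3)$ define
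\[
\pi_Ng=\sum_{l=1}^N\cos(2^lx_1)\,\big((\phi_l\otimes\phi_l)*g\big).
\]
Each term has norm at most $1$ on $L^2$. Testing on $1_{[-10,10]^2}$ gives $\|\pi_N\|\gtrsim\sqrt N$. So we can choose $N$ with $L^2\le\|\pi_N\|\le L^2+1$.

In the variable $x_2$, let $S$ be the convolution with $\psi=L^{-2}(e^{\sqrt{-1}Lt}\phi(t))'$. Then $|\psi|+|\psi'|\lesssim1$ and $\int\psi=0$. Evaluating the Fourier transform at $L$ gives $\|S\|\ge1/L$. Also $|S1_I|+|S^*1_I|\lesssim L^{-2}$ for all intervals $I$. Put $T_L=S\otimes\pi_N$. Then $\|T_L\|\ge L$, and (2) and (3) follow at once.

The full kernel vanishes for $d_2>1$, and it is $\lesssim\max(d_1,d_3)^{-2}$. This is at most $D_1(d_1d_2/d_3)/(d_1d_2d_3)$ when $d_2\le1$. Integrating it over $I^{2,3}\times I^{2,3}$ term by term gives $|K_{I^{2,3}}|\lesssim|I^{2,3}|/d_1$. An integration by parts gives
\[
\Big|\int_{I}\cos(2^lt)(\phi_l*1_I)(t)\ud t\Big|\lesssim\min(2^{-l},2^l|I|^2).
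\]
Hence, for $d_2\le1$ and $u=|I^1|/d_3$,
\[
|K_{I^1}|\lesssim\sum_{2^l\le1/d_3}\min(1,4^l|I^1|^2)\lesssim\min(u^2,1+\log_+u)\lesssim uD_\alpha(u).
\]
This is the required bound at $d_2=1$, and that bound increases as $d_2$ decreases. In all these sums a derivative in direction $i$ costs at most $C/d_i$. This proves (1).
\end{proof}

For these operators, every array that is summed in direction $2$ vanishes, and so do the arrays in (C4). Thus, for small $\theta$, all our assumptions hold uniformly except for (C2) with $i=2$. That condition therefore cannot be omitted from Definition \ref{defn:czz}.

\end{document}
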